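# An Agmon–Douglis–Nirenberg theorem for parabolic systems of mixed order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize maximal $L^q$–$L^p$ regularity for boundary value problems governed by Newton polygons. We allow systems with variable coefficients on smooth bounded domains, any number of competing space–time scalings, dynamic boundary conditions, and additional unknowns on the boundary. Maximal regularity holds if and only if finitely many principal symbols are invertible, finitely many families of half-line problems have no decaying solution, and one elliptic boundary value problem is invertible.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with smooth boundary $\Gamma$. We study differential systems

$$A(x,\partial_t,D)u=f\ \text{ in }\Omega,\qquad B(x,\partial_t,D)u+C(x,\partial_t,D')\varphi=g\ \text{ on }\Gamma. \tag{1}$$

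Here $D=-i\partial_x$, $D'$ is its tangential part, $A$ is $N\times N$, there are $M$ boundary equations, and $\varphi$ consists of $d\ge0$ unknowns on $\Gamma$.

When (1) has a single scaling, its theory is classical [ADN, AV, So, DHP]. Several competing scalings are described by a Newton polygon, and that theory is well developed when there is no boundary [GV, DK, DS]. Its extension to general boundary value problems was set as a goal by Denk, Mennicken and Volevich [DMV]. A 2026 account still describes it as "known only in special cases" [DR]. The best previous results known to us are the following.

- Denk and Volevich [DV1, DV2] treat scalar pencils and resolvents of Douglis–Nirenberg systems on a half-space, in $L^2$.
- Denk and Faierman [DF1, DF2] characterize a priori resolvent estimates for a class of multi-order systems on bounded domains.
- Denk, Prüss and Zacher [DPZ] prove maximal $L^p$ regularity for dynamic boundary conditions when the interior operator has a single scaling.
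- Neuttiens and Sauer [NS] develop an $L^p$ theory for time-periodic problems with constant coefficients on a half-space. Their explicit criterion is a sufficient condition for scalar equations and assumes a factorization of the symbol into $\mathcal N$-elliptic factors. They treat one system, that of Cahn–Hilliard–Gurtin, by factorizing it by hand.

**Theorem 1 gives necessary and sufficient conditions for general systems with variable coefficients on bounded domains, for all $1<p,q<\infty$.** It requires no factorization and no computation of roots. Section 8 uses it to remove the structural restrictions in the known theory of the Cahn–Hilliard–Gurtin system on domains.

The theorem does not follow from a half-space theory by the usual localization. Lower-order terms need not be small at large time frequencies, and they can destroy well-posedness. We show that their entire effect is captured by one global elliptic problem.

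Order functions come from [DK]. Our boundary spaces and the endpoint form of our order conditions are modelled on [NS]. Boundary-layer conditions go back to [VL, DV1]. Limit operators as an extra ellipticity condition occur in singular perturbation theory and in parameter-dependent calculi [Fr, Se].

We assume smooth coefficients and zero initial data. We characterize solvability for independently prescribed $f$ and $g$, and do not describe data spaces with compatibility conditions.

## 2. The theorem

### Spaces

Fix $p,q\in(1,\infty)$. For $\gamma\ge2$ let $L^q_\gamma=e^{\gamma t}L^q(\mathbb R)$. Fourier multipliers are conjugated by $e^{\gamma t}$, so $\partial_t$ has symbol $\lambda=\gamma+i\tau$. We use one letter for a symbol and its operator. **All bounds are uniform in large $\gamma$.**

An *order function* is a continuous piecewise affine function on $[0,\infty)$ with finitely many pieces and integer slopes. It can be written uniquely as

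$$\mu=c+\sum_{a\ge0}m_ao_a,\qquad o_a(y)=\max(y,a),\quad c\in\mathbb R,\ m_a\in\mathbb Z.$$

Newton polygons correspond to $c,m_a\ge0$, but we allow all signs. Put

$$\rho_a=(|\lambda|^{2a}+|\xi|^2)^{1/2},\qquad w_\mu=|\lambda|^c\prod_a\rho_a^{m_a}.$$

Then $w_\mu\simeq|\lambda|^{\mu(y)}$ when $\langle\xi\rangle=|\lambda|^y$. Define interior and boundary spaces by

$$\|u\|_{H^\mu(\mathbb R^n)}=\|w_\mu u\|_{L^q_\gamma L^p(\mathbb R^n)},\qquad \|g\|_{B^\sigma_a(\mathbb R^{n-1})}=\|e^{-x_n\rho_a}w_\sigma g\|_{L^q_\gamma L^p(\mathbb R^n_+)}.$$

In the second norm the symbols are evaluated at $(\lambda,\xi')$. We call $a\ge0$ the *type*. Define $H^\mu(\Omega)$ by restriction and $B^\sigma_a(\Gamma)$ by charts.

For example, $H^{2o_{1/2}}=H^{1,q}_\gamma L^p\cap L^q_\gamma H^{2,p}$ and $B_0^{mo_0}=L^q_\gamma B_{pp}^{m-1/p}$. The trace space of every Newton polygon space of positive spatial order is some $B^\sigma_a$ (Lemma 4).

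### Systems

Write $\mathcal A(u,\varphi)=(Au,Bu+C\varphi)$ and

$$X=\prod_jH^{\mu_j}(\Omega)\times\prod_lB^{\kappa_l}_{b_l}(\Gamma),\qquad Y=\prod_iH^{\nu_i}(\Omega)\times\prod_iB^{\sigma_i}_{a_i}(\Gamma).$$

Near $\Gamma$ use collar coordinates with $x_n=\operatorname{dist}(x,\Gamma)$. Think of the tangential frequency as $|\lambda|^z$ and the full frequency as $|\lambda|^y$. The *slack* of a monomial $\partial_t^kD^\alpha$ is

$$\begin{aligned}
e&=\mu_j(y)-\nu_i(y)-k-y|\alpha| &&\text{in }A_{ij},\\
e&=\mu_j(y)-\sigma_i(z)-k-z|\alpha'|-y\alpha_n+\theta\,(o_{a_i}(z)-y)&&\text{in }B_{ij},\\
e&=\kappa_l(z)-\sigma_i(z)-k-z|\alpha'|+\theta\,(o_{a_i}(z)-y)&&\text{in }C_{il},\text{ where }y:=o_{b_l}(z).
\end{aligned}$$

A system is *subordinate* if all its monomials have $e\ge0$ for $0\le z\le y$ and $0\le\theta\le1$. Such a system maps $X$ to $Y$ for every $p,q$. Since $e$ is affine in $\theta$, its boundary monomials satisfy

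$$e\ge\min(\theta,1-\theta)\,|y-o_{a_i}(z)|. \tag{2}$$

Our standing assumptions are:

- **(S1)** $\mathcal A$ is subordinate and has smooth complex coefficients.
- **(S2)** The order of each boundary component of positive type is constant near $0$. This is automatic for trace spaces.
- **(S3)** The number of boundary equations is the usual one: $2(M-d)=\sum_j(\mu_j'(\infty)-\nu_j'(\infty))$.

### Principal problems

For $y>0$, let $A^y$ consist of the terms of $A$ with zero slack at $y$.

For $0<z\le y$, call boundary row $i$ *active* if $o_{a_i}(z)=y$, and call $\varphi_l$ active if $o_{b_l}(z)=y$. Keep only the active rows and boundary unknowns. Their slacks do not depend on $\theta$. Let $B^{z,y}$ and $C^{z,y}$ consist of the terms with zero slack. Put

$$A^{z,y}=A^y(x,\lambda,\xi',D_n)\ \text{ if }z=y,\qquad A^{z,y}=A^y(x,\lambda,0,D_n)\ \text{ if }z<y.$$

Let $\mathsf Y$ be the finite set of *breakpoints*: $0$, $1$, the types, and the kinks of all the orders. The components of $(0,\infty)\setminus\mathsf Y$ are the *gaps*. A nonnegative affine function that vanishes inside a gap vanishes on all of it. Hence there are only finitely many distinct $A^y$ and $(A^{z,y},B^{z,y},C^{z,y})$.

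The *limit problem* $\mathcal A^0$ is the case $z=y=0$. Discard all boundary components of positive type. In the remaining entries of $A$, $B$, $C$, take respectively the coefficients of

$$\partial_t^{\,\mu_j(0)-\nu_i(0)},\qquad \partial_t^{\,\mu_j(0)-\sigma_i(0)},\qquad \partial_t^{\,\kappa_l(0)-\sigma_i(0)}.$$

This is a stationary boundary value problem. By (S1) it maps $X^0$ to $Y^0$, where these spaces are obtained by replacing $H^\mu$ by $H^{\mu'(0),p}(\Omega)$ and $B_0^\sigma$ by $B_{pp}^{\sigma'(0)-1/p}(\Gamma)$.

We say that (1) has *maximal regularity* if $\mathcal A:X\to Y$ is invertible for all large $\gamma$, with uniformly bounded inverse.

**Theorem 1.** *Assume (S1)–(S3). Then (1) has maximal regularity if and only if the following three conditions hold, where $|\lambda|=1$ and $\operatorname{Re}\lambda\ge0$.*

- **(E)** *$\det A^y(x,\lambda,\xi)\ne0$ for all $y>0$, $x\in\overline\Omega$ and real $\xi\neq0$.*
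- **(LS)** *For all $0<z\le y$, $x\in\Gamma$ and real $\xi'\ne0$, the problem*
$$A^{z,y}U=0\ \text{ on }\mathbb R_+,\qquad (B^{z,y}U)(0)+C^{z,y}\Phi=0$$
*has no nonzero solution $(U,\Phi)$ with $U$ exponentially decaying.*
- **(L)** *$\mathcal A^0:X^0\to Y^0$ is bijective.*

**Corollary 2.**

(a) *Condition (L) may be replaced by bijectivity of $\mathcal A^0$ on functions smooth up to the boundary. Thus maximal regularity is independent of $p$ and $q$.*

(b) *Let the coefficients also depend smoothly on $t\in[0,T]$, and let the three conditions hold for each $t$. Then $\mathcal A:X(0,T)\to Y(0,T)$ is an isomorphism. Here $Z(0,T)$ consists of the restrictions to $t<T$ of elements of $Z$ that vanish for $t<0$.*

Condition (L) cannot be dropped. For $(c+\Delta)\partial_tu+\Delta u=f$ with Dirichlet data, take $\mu=\sigma=1+2o_0$, $\nu=0$ and type $0$. Conditions (E) and (LS) always hold, while (L) fails exactly when $c$ is a Dirichlet eigenvalue of $-\Delta$.

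## 3. The function spaces

Fix $0<\theta_-<1/p<\theta_+<1$ and let $\mathbb L=L^q_\gamma L^p(\mathbb R^n_+)$. For a positive function $W$, write $m\prec W$ if

$$|\partial_\tau^j\partial_\xi^\alpha m|\le C_{j\alpha}W|\lambda|^{-j}\langle\xi'\rangle^{-|\alpha'|}\langle\xi\rangle^{-\alpha_n}\quad\text{for all }j,\alpha,$$

uniformly in all parameters. Put $W^\theta_{\sigma,a}=(w_\sigma\rho_a^{-\theta})(\lambda,\xi')$.

We use two classical theorems.

- A symbol $m\prec1$ is a multiplier on space–time $L^p$ with any Muckenhoupt $A_p$ weight in time, by the weighted Marcinkiewicz theorem [Ku].
- Bounds on $L^p$ for all such weights imply bounds on $L^qL^p$, by extrapolation [RdF].

**Lemma 3.** *Suppose each bound below holds for both $\theta=\theta_\pm$. All symbols depend on $(\lambda,\xi')$, and $s,s'>0$ are normal variables.*

1. *If $K(s,s')\prec s^{-\theta}s'^{\,\theta-1}$, then $F\mapsto\int_0^\infty K(\cdot,s')F(s')\,ds'$ is bounded on $\mathbb L$.*
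2. *If $k(s)\prec s^{-\theta}W^\theta_{\sigma,a}$, then $g\mapsto k(\cdot)g$ is bounded $B^\sigma_a\to\mathbb L$.*
3. *If $h(s)\prec s^{\theta-1}/W^\theta_{\sigma,a}$, then $F\mapsto\int_0^\infty hF\,ds$ is bounded $\mathbb L\to B^\sigma_a$.*
4. *If $m\prec W^\theta_{\kappa,b}/W^\theta_{\sigma,a}$, then $m:B^\kappa_b\to B^\sigma_a$ is bounded.*

*Proof.* In time-weighted $L^p$, part 1 reduces to the scalar kernel $\min_\pm s^{-\theta_\pm}s'^{\,\theta_\pm-1}$. This kernel is homogeneous of degree $-1$, and $\int_0^\infty\min_\pm s^{\theta_\pm-1-1/p}ds<\infty$. It is therefore bounded on $L^p(\mathbb R_+)$. Extrapolation gives part 1.

Now set

$$Jg=e^{-s\rho_a}w_\sigma g,\qquad QF=2\rho_aw_\sigma^{-1}\int_0^\infty e^{-s\rho_a}F(s)\,ds.$$

Then $J:B_a^\sigma\to\mathbb L$ is an isometry and $QJ=I$. The kernels of $J$ and $Q$ satisfy the bounds in parts 2 and 3. Composing the operators in parts 2–4 with $J$ and $Q$ reduces them to part 1. ∎

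In particular $B^\sigma_a$ is a retract of $\mathbb L$. So it is complete, and $e^{\gamma t}$ times Schwartz functions are dense in it.

Define

$$\Lambda^\mu=|\lambda|^c\prod_a(\rho_a(\lambda,\xi')-i\xi_n)^{m_a}.$$

We have $\Lambda^{\pm\mu}\prec w_\mu^{\pm1}$, and both symbols are holomorphic and polynomially bounded for $\operatorname{Im}\xi_n\ge0$. They therefore preserve support in $\{x_n\le0\}$, and $\Lambda^\mu:H^\mu(\mathbb R^n_+)\to\mathbb L$ is an isomorphism.

**Lemma 4.**

(a) *On the half-space, a monomial with nonnegative slack for $\theta=\theta_\pm$ is bounded between the corresponding spaces.*

(b) *If all $m_b\ge0$ and $a=\min\{b:m_b>0\}$, then $B^\mu_a$ is the trace space of $H^\mu$.*

(c) *Changes of coordinates and multiplication by smooth functions are bounded on all these spaces, with bounds depending on finitely many derivatives.*

*Proof.* (a) For $A$ and $C$ this follows from the multiplier theorem and Lemma 3(4). For $B$, the hypothesis gives

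$$b:=\lambda^k\xi^\alpha\Lambda^{-\mu_j}\prec\langle\xi\rangle^{-\theta}/W^\theta_{\sigma_i,a_i}.$$

The boundary value of the monomial is $\int_0^\infty h\,\Lambda^{\mu_j}u\,ds$, where $h(s)=\frac1{2\pi}\int e^{-is\xi_n}b\,d\xi_n$. Split this integral at $|\xi_n|=1/s$ and integrate the outer part by parts. This gives

$$h(s)\prec s^{\theta-1}/W^\theta_{\sigma_i,a_i}, \tag{3}$$

and Lemma 3(3) applies. For a subordinate monomial, (3) holds for every $\theta\in(0,1)$.

(b) The trace is bounded by (a). The map $g\mapsto e^{-x_n\rho_a}g$ is a bounded right inverse. Indeed, $\Lambda^\mu$ acts on this function by its value at $\xi_n=i\rho_a$, which is $\prec w_\mu(\lambda,\xi')$.

(c) Let $Tu=\phi\cdot(u\circ\Psi)$, where $\Psi$ is a diffeomorphism near $\operatorname{supp}\phi$ and $\phi,\Psi',(\Psi')^{-1}$ have bounded derivatives of all orders. Then $T$ commutes with functions of $\lambda$. Moreover,

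$$D_jT=T_0+\sum_kT_kD_k,\qquad TD_j=T_0'+\sum_kD_kT_k',$$

with $T_k,T_k'$ of the same form as $T$.

In either scale of spaces, multipliers give

$$\|u\|_{\mu+o_b}\simeq\||\lambda|^bu\|_\mu+\sum_j\|D_ju\|_\mu.$$

They also give a decomposition $u=|\lambda|^bu_0+\sum D_ju_j$ with $\|u_j\|_\mu\lesssim\|u\|_{\mu-o_b}$. So boundedness of all such $T$ passes from the order $\mu$ to $\mu\pm o_b$ and $\mu+c$. For the spaces $H^\mu$, start from $\mu=0$. For $B_a^\sigma$, start from $\sigma=o_a$, where (b) reduces the claim to $H^{o_a}$. ∎

Call a system *of lower order* if its slacks satisfy $e\ge y$ in $A$ and $e\ge z$ in $B,C$. Removing a spatial derivative from a subordinate monomial produces one of lower order. In particular, commutators of $\mathcal A$ with smooth functions are of lower order.

Call boundary components of positive type *fast*, and all other components *slow*. Define $Y^+$ by adding $o_0$ to the slow orders of $Y$ and a small constant $\epsilon>0$ to the fast orders.

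**Lemma 5.** *If $\epsilon$ is small, systems of lower order are bounded $X\to Y^+$.*

*Proof.* For slow rows this is Lemma 4. For a fast row we need $e\ge\epsilon$ at $\theta_\pm$. Let $2\eta$ be the least positive breakpoint.

- If $z\ge\eta$, then $e\ge\eta$.
- If $z<\eta\le y$, then by (S2) the slack does not increase when $z$ is raised to $\eta$. So again $e\ge\eta$.
- If $y<\eta$, then (2) gives $e\ge\min(\theta,1-\theta)\eta$. ∎

## 4. Constant coefficients

In Sections 4–6 we assume (E) and (LS). In this section all coefficients, including those of lower-order terms, are frozen at a point $x_0$. We denote the frozen system by $\mathcal A_{x_0}$.

Consider a sequence with $|\lambda|\to\infty$, and suppress its index. Call a sequence $y>0$ a *scale* if either it is constantly equal to a breakpoint, or it stays in one gap and $\operatorname{dist}(y,\mathsf Y)\log|\lambda|\to\infty$. We use two elementary facts.

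- Every sequence $r\to\infty$ has a subsequence on which $r\simeq|\lambda|^y$ for some scale $y$.
- If $e\ge0$ is affine on each gap, then along a scale either $e(y)\equiv0$ or $|\lambda|^{-e(y)}\to0$.

Let $\mathsf a=(\Lambda^{\nu_i}A_{ij}\Lambda^{-\mu_j})_{ij}$, so that $\mathsf a\prec1$.

**Lemma 6.** *There are $R,c>0$ such that $\mathsf a^{-1}\prec1$ for $|\lambda|,|\xi|\ge R$. For $|\lambda|,|\xi'|\ge R$, the roots $\zeta$ of $\det A(\lambda,\xi',\cdot)$ satisfy*

$$|\operatorname{Im}\zeta|\ge c(|\zeta|+|\xi'|). \tag{4}$$

*If $x_0\in\Gamma$, exactly $M-d$ of them lie in the upper half-plane.*

*Proof.* Given any sequence with $|\lambda|,|\xi|\to\infty$, pass to a subsequence with $\lambda/|\lambda|\to\hat\lambda$ and $\xi/|\lambda|^y\to\hat\xi\ne0$ for a scale $y$. Then

$$|\lambda|^{\nu_i(y)-\mu_j(y)}A_{ij}(\lambda,\xi)\to A^y_{ij}(\hat\lambda,\hat\xi).$$

So (E) implies $|\det A|\gtrsim w:=\prod_jw_{\mu_j-\nu_j}$ for large $|\lambda|,|\xi|$. This proves the first claim. Since $|\partial_{\xi_n}^k\det A|\lesssim w\langle\xi\rangle^{-k}$, Taylor expansion about $\operatorname{Re}\zeta$ gives (4).

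For $z=y$ in the last gap, all boundary components are active. By (S3), $\det A^y$ is homogeneous of degree $2(M-d)$ in $\xi$. Its number $N_+(\xi')$ of upper roots therefore satisfies $N_+(\xi')+N_+(-\xi')=2(M-d)$.

The decaying solutions of a constant-coefficient system form a space whose dimension is the number of upper roots of its determinant. So (LS) gives $N_+(\pm\xi')+d\le M$, and hence $N_+=M-d$.

Finally, deform $(\lambda,\xi')$ along $(s\lambda,s^y\xi')$, $s\to\infty$. The polynomial $\det A$ keeps its degree in $\xi_n$, has no real roots, and converges after rescaling to $\det A^y$. It therefore has the same number of upper roots. ∎

The next estimate is the main step. Boundary layers of different widths decouple because of (2), and (LS) excludes each layer separately.

**Proposition 7.** *Let $x_0\in\Gamma$ and $\theta\in(0,1)$. For large $|\lambda|,|\xi'|$, every decaying solution of $A(\lambda,\xi',D_n)u=0$ and every $\varphi\in\mathbb C^d$ satisfy*

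$$\sum_j\|\Lambda^{\mu_j}u_j\|_{L^{1/\theta}(\mathbb R_+)}+\sum_lW^\theta_{\kappa_l,b_l}|\varphi_l|\lesssim\sum_iW^\theta_{\sigma_i,a_i}|(Bu+C\varphi)_i|. \tag{5}$$

*Proof.* Otherwise there is a sequence with $|\lambda|,|\xi'|\to\infty$ along which the ratio of the right side to the left tends to zero.

Consider the quantities $|\xi'|$, the moduli of the upper roots, and $|\lambda|^a$ for the positive breakpoints $a$. Pass to a subsequence on which all their ratios converge in $[0,\infty]$. Assign a scale to each, giving comparable quantities the same scale. Distinct scales then satisfy

$$|y-y'|\log|\lambda|\to\infty. \tag{6}$$

Let $z$ be the scale of $|\xi'|$. We may assume $\lambda/|\lambda|\to\hat\lambda$ and $\xi'/|\lambda|^z\to\hat\xi'\neq0$. By (4), every root has scale $y\ge z$.

Group the exponentials in $u$ by scale, so that $u=\sum_yu^y$. Each $u^y$ solves the system, because it is a polynomial in $D_n$ applied to $u$. Define $U^y$ and $\Phi$ by

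$$u_j^y(s)=|\lambda|^{\theta y-\mu_j(y)}U_j^y(|\lambda|^ys),\qquad\varphi_l=|\lambda|^{\theta o_{b_l}(z)-\kappa_l(z)}\Phi_l.$$

By (4), $U^y$ solves a monic scalar differential equation of fixed order whose roots stay in a compact subset of the open upper half-plane. Let $|U^y|$ be the norm of its Cauchy data, and normalize

$$\sum_y|U^y|+|\Phi|=1.$$

Along a subsequence, $\Phi$ converges and each $U^y$ converges smoothly to an exponentially decaying function. The limits are not all zero.

On a fixed contour around these roots, $|\Lambda^{\mu_j}(\lambda,\xi',|\lambda|^y\zeta)|\simeq|\lambda|^{\mu_j(y)}$. Cauchy's formula gives $\|\Lambda^{\mu_j}u_j^y\|_{L^{1/\theta}}\lesssim|U^y|$. So the left side of (5) is bounded, and the right side tends to zero.

The rescaled interior equation converges to $A^{z,y}U^y=0$. Multiply boundary row $i$ by $|\lambda|^{\sigma_i(z)-\theta o_{a_i}(z)}\simeq W^\theta_{\sigma_i,a_i}$. A monomial applied to $u_j^y$ then contributes

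$$|\lambda|^{-e}\big(\hat\lambda^k\hat\xi'^{\alpha'}+o(1)\big)D_n^{\alpha_n}U^y_j(0),$$

where $e$ is its slack at $(z,y,\theta)$. The contribution of $\Phi_l$ has the same form.

By (2) and (6), these contributions tend to zero unless $y=o_{a_i}(z)$. At that scale only the terms of zero slack survive. Thus, for each $y$, the limit of $U^y$ and of the active components of $\Phi$ solves the principal problem $(z,y)$. Every $\Phi_l$ is active at one scale. By (LS) all the limits vanish, a contradiction. ∎

To pass from (5) to space–time bounds we need pointwise estimates that are uniform even when roots collide or have very different sizes.

**Lemma 8.** *Suppose $\prod_{k=1}^K(D-\zeta_k)F=0$ on $\mathbb R_+$, with $\operatorname{Im}\zeta_k\ge c|\zeta_k|>0$. Then for $0<\theta<1$,*

$$|F(s)|\le C(K,c,\theta)\,s^{-\theta}\|F\|_{L^{1/\theta}}.$$

*Proof.* Extend $F$ by zero. Its Fourier transform $\hat F$ is a proper rational function with denominator $\prod(\zeta-\zeta_k)$. The Blaschke product $\beta(\zeta)=\prod(\zeta-\zeta_k)/(\zeta-\bar\zeta_k)$ is the Fourier transform of a measure of mass at most $3^K$.

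All poles of $\beta\hat F$ lie in the lower half-plane. So $\beta\hat F$ is the transform of a function supported in $\mathbb R_-$ with norm at most $3^K\|F\|_{L^{1/\theta}}$. Hölder's inequality gives

$$|\beta(\zeta)\hat F(\zeta)|\lesssim(\operatorname{Im}\zeta)^{\theta-1}\|F\|_{L^{1/\theta}}\qquad(\operatorname{Im}\zeta>0).$$

On the two rays $\operatorname{Im}\zeta=c|\zeta|/2$ we have $|\beta|\gtrsim1$. Moving the inversion integral to these rays yields

$$|F(s)|\lesssim\|F\|_{L^{1/\theta}}\int_0^\infty e^{-csr/2}r^{\theta-1}dr\simeq s^{-\theta}\|F\|_{L^{1/\theta}}.\qquad∎$$

**Proposition 9.** *Let $x_0\in\Gamma$, let $R$ be large, and let $\chi(\xi')\prec1$ be supported in $|\xi'|\ge2R$. On the half-space there is a bounded operator $\chi\mathcal A_{x_0}^{-1}:Y\to X$ whose product with $\mathcal A_{x_0}$, on either side, is $\chi$.*

*Proof.* Fix $\theta=\theta_\pm$ and $|\lambda|,|\xi'|\ge R$. In terms of $F_j=\Lambda^{\mu_j}u_j$, the system is an operator

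$$\mathbf a:L^{1/\theta}(\mathbb R_+)^N\times\mathbb C^d\to L^{1/\theta}(\mathbb R_+)^N\times\mathbb C^M,$$

where the finite-dimensional factors carry the weights in (5).

Its interior block is $r^+\mathsf ae^+$, where $e^+$ is extension by zero and $r^+$ is restriction. Since $\mathsf a$ preserves support in $\overline{\mathbb R_-}$, the operator $r^+\mathsf a^{-1}e^+$ is a right inverse of this block. It is uniformly bounded by Lemma 6 and Mikhlin's theorem.

The kernel of the block corresponds to the tempered, hence decaying, solutions of $Au=0$. It has dimension $M-d$. By Proposition 7 and this dimension count, $\mathbf a$ is invertible with uniformly bounded inverse.

The derivative $\partial_\tau^j\partial_{\xi'}^{\alpha'}\mathbf a$ has norm $\lesssim|\lambda|^{-j}\langle\xi'\rangle^{-|\alpha'|}$. For the interior block this is Mikhlin's theorem. For $B$, use (3) with two exponents on either side of $\theta$. For $C$ it follows directly from (S1). Differentiating $\mathbf a\mathbf a^{-1}=I$ gives the same bounds for $\mathbf a^{-1}$.

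Let $(k_i,m_i)$ be the solution with zero interior data and the $i$-th unit vector as boundary data. It does not depend on $\theta$. The derivative bounds give

$$m_{li}\prec W^\theta_{\sigma_i,a_i}/W^\theta_{\kappa_l,b_l}.$$

Each parameter derivative of $k_i$ lies in $L^{1/\theta}$ and is annihilated by a power of $\det A(\lambda,\xi',D_n)$. So only upper roots occur in it, and Lemma 8 gives

$$k_i(s)\prec s^{-\theta}W^\theta_{\sigma_i,a_i}.$$

After multiplication by a frequency cutoff, both symbols define bounded space–time operators by Lemma 3. So does $r^+\chi\mathsf a^{-1}e^+$. Solve the interior equation with the latter, and correct the boundary values with $(k_i,m_i)$. This realizes $\chi\mathbf a^{-1}$. The two identities hold at each frequency, and hence on the spaces by density. ∎

In an interior chart, Lemma 6 gives the same conclusion on $\mathbb R^n$, with $\xi$ in place of $\xi'$.

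## 5. Variable coefficients

From now on, $u$ denotes a general element of $X$, including its boundary components.

**Proposition 10.** *There are finitely many systems $\mathcal L_k$ of lower order such that*

$$\|u\|_X\lesssim\|\mathcal Au\|_Y+\sum_k\|\mathcal L_ku\|_Y. \tag{7}$$

*There is also a bounded operator $\mathcal P:Y\to X$ such that $\mathcal A\mathcal P-I:Y\to Y^+$ is bounded.*

*Proof.* Work in a boundary chart at $x_0$; interior charts are treated identically. Extend all coefficients to functions in $C_c^\infty(\mathbb R^n)$. Functions act on boundary components through their restrictions to $x_n=0$. Let $e_\eta$ be multiplication by $e^{ix\cdot\eta}$. By Lemma 4(c), its norm on each space grows at most polynomially in $\eta$.

*Low tangential frequencies.* Choose $\chi\in C_c^\infty$ equal to $1$ for $|\xi'|\le2R$. Choose a tangential vector $\eta_0$ with $|\xi'+\eta_0|\ge2R$ on $\operatorname{supp}\chi$. Set

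$$\mathcal L=\mathcal A_{x_0}-e_{-\eta_0}\mathcal A_{x_0}e_{\eta_0},\qquad P'=e_{-\eta_0}\big[\chi(\cdot-\eta_0)\mathcal A_{x_0}^{-1}\big]e_{\eta_0},\qquad P_0=(1-\chi)\mathcal A_{x_0}^{-1}+P'.$$

Then $\mathcal L$ is of lower order, $P_0\mathcal A_{x_0}=I+P'\mathcal L$, and $\mathcal A_{x_0}P_0=I+\mathcal LP'$.

*Nearby frozen operators.* The operator $S(x)=\mathcal A_x-\mathcal A_{x_0}$ has norm $O(|x-x_0|)$. For $x$ near $x_0$, define

$$P(x)=(I+P_0S(x))^{-1}P_0=P_0(I+S(x)P_0)^{-1}.$$

Then

$$P(x)\mathcal A_x=I+P_1(x)\mathcal L,\qquad\mathcal A_xP(x)=I+\mathcal LP_2(x), \tag{8}$$

where $P_1=(I+P_0S)^{-1}P'$ and $P_2=P'(I+SP_0)^{-1}$. These families are smooth in $x$, with all derivatives bounded.

*Unfreezing.* For a smooth compactly supported operator family $T(x)=\int e^{ix\cdot\eta}\hat T(\eta)\,d\eta$, set

$$T^\ell=\int e_\eta\hat T(\eta)\,d\eta,\qquad T^r=\int\hat T(\eta)e_\eta\,d\eta.$$

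These operators are bounded, since $\hat T$ decays rapidly. For scalar functions $c$ we have $(cT)^\ell=cT^\ell$ and $(cT)^r=T^rc$.

Write $\mathcal A=\sum c_m(x)\mathcal M_m$ with monomials $\mathcal M_m$, and let $\phi$ be a cutoff near $x_0$. By (8),

$$\mathcal A(\phi P)^\ell=\phi+(\phi\mathcal LP_2)^\ell+\sum_mc_m\int[\mathcal M_m,e_\eta]\,\widehat{\phi P}(\eta)\,d\eta,$$

$$\phi=\int\widehat{\phi P}(\eta)\sum_m\mathcal M_me_\eta c_m\,d\eta-\int\widehat{\phi P_1}(\eta)\,\mathcal Le_\eta\,d\eta.$$

By Leibniz's rule, each of $[\mathcal M_m,e_\eta]$, $\ \sum_m\mathcal M_me_\eta c_m-e_\eta\mathcal A$ and $\mathcal Le_\eta$ is a combination of finitely many fixed lower-order monomials. The coefficients and their derivatives grow polynomially in $\eta$.

By Lemma 5, the first identity gives a local right parametrix with error mapping into $Y^+$. The second gives (7) with $\phi u$ on the left. Now sum over a finite partition of unity. The additional chart cutoffs contribute only commutators of lower order. ∎

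## 6. The limit problem and sufficiency

Let $Z$ be $X$, $Y$ or $Y^+$, and define $Z^0$ as in Section 2. We use two maps.

- $\Pi$ multiplies each slow component of order $\mu$ by $\lambda^{\mu(0)}$ and discards the fast components.
- $\iota$ multiplies each slow component by $\lambda^{-\mu(0)}$ and appends zero fast components.

Let $\mathcal H^K$ be the product of the spaces $H^{K,p}$ over the slow components. Write $|v|_E=\|v\|_{L^q_\gamma(E)}$. Below, $K$ is sufficiently large and may change between occurrences, and $o(1)$ refers to $\gamma\to\infty$.

Every order function satisfies

$$\mu(0)-Ky\le\mu(y)\le\max\{\mu(0)+\mu'(0)y,\ \mu(0)-1+Ky\}.$$

Multipliers, together with a common Sobolev extension operator for $\Omega$, therefore give

$$|\Pi h|_{\mathcal H^{-K}}\lesssim\|h\|_Z,\qquad\|\iota v\|_Z\lesssim|v|_{Z^0}+\gamma^{-1}|v|_{\mathcal H^K}. \tag{9}$$

For fast components, Lemma 3(4) similarly gives

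$$|\lambda^{\sigma(0)-a\theta_+}g|_{H^{-K,p}}\lesssim\|g\|_{B^\sigma_a}\lesssim|\lambda^{\sigma(0)-a\theta_-}g|_{H^{K,p}}. \tag{10}$$

**Lemma 11.** *Each $h\in Z$ has a low-frequency part $h^\flat$ such that*

$$|h^\flat|_{Z^0}\lesssim\|h\|_Z,\qquad\gamma^{-1}|h^\flat|_{\mathcal H^K}+|\Pi h-h^\flat|_{\mathcal H^{-K}}\le o(1)\|h\|_Z. \tag{11}$$

*If $Z=Y^+$, then also*

$$\|h-\iota h^\flat\|_Y\le o(1)\|h\|_{Y^+}. \tag{12}$$

*Every subordinate system $\mathcal L$, with limit problem $\mathcal L^0$, satisfies*

$$|\Pi\mathcal Lu-\mathcal L^0u^\flat|_{\mathcal H^{-K}}\le o(1)\|u\|_X, \tag{13}$$

$$\|\mathcal L\iota v-\iota\mathcal L^0v\|_Y\le o(1)|v|_{\mathcal H^K}. \tag{14}$$

*Proof.* Extend the interior components of $h$ to $\mathbb R^n$ with comparable norm, and localize the boundary components. Apply $\chi(D/\log\gamma)\Pi$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Restrict and patch to obtain $h^\flat$.

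On the support of this cutoff, $w_\mu\simeq|\lambda|^{\mu(0)}\langle\xi\rangle^{\mu'(0)}$. This bounds $|h^\flat|_{Z^0}$, and higher norms cost only powers of $\log\gamma$. Also $1-\chi(\xi/\log\gamma)\prec\langle\xi\rangle/\log\gamma$. So each slow component of $h-\iota h^\flat$ is $O(\|h\|_Z/\log\gamma)$ once its order is lowered by $o_0$. With (9) this gives (11). It also gives (12), since fast components gain $\gamma^{-\epsilon}$.

For (13), take $\|u\|_X=1$ and consider one monomial in a slow row. Let $e_0\ge0$ be its slack at $z=\theta=0$, with $y=0$ for $A$ and $B$. A monomial acting on a slow unknown belongs to $\mathcal L^0$ exactly when $e_0=0$.

- For monomials in $A$, and those in $C$ acting on slow unknowns, (13) follows from (9) and (11).
- For a fast unknown $\varphi_l$, (S1) at $\theta=1$ gives $e_0\ge b_l$. By (10), the term is $O(\gamma^{-b_l(1-\theta_+)})$.
- For a monomial in $B$, (S1) at $z=0$, $\theta=1$ gives
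$$\mu_j(y)\ge\mu_j(0)-e_0+(\alpha_n+1)y.$$
Put $v=\lambda^{\mu_j(0)-e_0}u_j$ if $e_0>0$, and $v=\lambda^{\mu_j(0)}u_j-u_j^\flat$ if $e_0=0$. Then $v$ is bounded in $L^q_\gamma H^{\alpha_n+1,p}$ and is $o(1)$ in $L^q_\gamma H^{-K,p}$. By interpolation, the trace of $D_n^{\alpha_n}v$ is $o(1)$ in $L^q_\gamma L^p(\Gamma)$.

This proves (13). In (14), a term in a slow row that does not belong to $\mathcal L^0$ gains $\gamma^{-e_0}$. A term in a fast row gains $\gamma^{-a_i\theta_-}$ by (10). ∎

We also use Ehrling's lemma. If $E$ is reflexive, $T$ is compact on $E$, and $j$ is bounded and injective on $E$, then $\|Tv\|\le\delta\|v\|+C_\delta\|jv\|$ for every $\delta>0$.

**Proof of sufficiency in Theorem 1.** We use only that $\mathcal A^0$ is injective and has dense range.

*The a priori estimate.* Let $\|u\|_X=1$ and let $\mathcal L$ be of lower order. Then $h=\mathcal Lu$ is bounded in $Y^+$. By (11) and (13), the difference $h^\flat-\mathcal L^0u^\flat$ is bounded in $L^q_\gamma((Y^+)^0)$ and is $o(1)$ in $L^q_\gamma\mathcal H^{-K}$. The embedding $(Y^+)^0\subset Y^0$ is compact, so by Ehrling's lemma the difference is $o(1)$ in $L^q_\gamma(Y^0)$. By (9), (11) and (12),

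$$\|\mathcal Lu\|_Y\lesssim|\mathcal L^0u^\flat|_{Y^0}+o(1).$$

The operator $\mathcal L^0:X^0\to Y^0$ is compact, and $\mathcal A^0:X^0\to\mathcal H^{-K}$ is injective. Ehrling's lemma, (13) and (9) give

$$|\mathcal L^0u^\flat|_{Y^0}\le\delta|u^\flat|_{X^0}+C_\delta|\mathcal A^0u^\flat|_{\mathcal H^{-K}}\le C\delta+C'_\delta\big(\|\mathcal Au\|_Y+o(1)\big).$$

Insert this in (7), choose $\delta$ small, and then take $\gamma$ large. We obtain $\|u\|_X\lesssim\|\mathcal Au\|_Y$.

*Surjectivity.* The compact embedding $(Y^+)^0\subset Y^0$ is a norm limit of finite-rank operators. Moreover, $\mathcal A^0$ maps the smooth functions onto a dense subspace of $Y^0$. So for each $\delta>0$ there is a finite-rank operator $G$ with smooth range such that

$$\|\mathcal A^0G-I\|_{(Y^+)^0\to Y^0}\le\delta.$$

For $h\in Y^+$, the estimates (9), (11), (12) and (14) give

$$\|\mathcal A\iota Gh^\flat-h\|_Y\le(C\delta+o(1))\|h\|_{Y^+}.$$

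Given $f\in Y$, apply this to $h=f-\mathcal A\mathcal Pf$, with $\mathcal P$ from Proposition 10. For small $\delta$ and large $\gamma$, the distance from $f$ to the range of $\mathcal A$ is at most $\frac12\|f\|_Y$. The range is closed by the a priori estimate, so it is all of $Y$. ∎

## 7. Necessity, and the proof of Corollary 2

Assume that (1) has maximal regularity for $\gamma\ge\gamma_0$.

**Wave packets.** Let $\lambda=\gamma_0+s\hat\lambda$ with $|\hat\lambda|=1$, $\operatorname{Re}\hat\lambda\ge0$ and $s\to\infty$. Take $\gamma=\operatorname{Re}\lambda$. Work in a fixed chart at $x_0$, and fix $\psi\in C_c^\infty(\mathbb R)$ with $\|\psi\|_q=1$. For $\hat\xi,\hat\xi'\ne0$ and $0<z\le y$, consider

$$v=e^{\lambda t+i|\lambda|^y\hat\xi\cdot x}\psi(t)\phi(x),\qquad v'=e^{\lambda t+i|\lambda|^z\hat\xi'\cdot x'}\psi(t)\phi'(x').$$

Here $\phi$ and $\phi'$ are test functions in the interior and on the boundary, respectively. Let $V\ne0$ be a decaying exponential polynomial. For large $s$,

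$$\begin{gathered}
\|v\|_{H^\mu}\simeq|\lambda|^{\mu(y)}\|\phi\|_p,\qquad\|v'\|_{B_a^\sigma}\simeq|\lambda|^{\sigma(z)-o_a(z)/p}\|\phi'\|_p,\\
\|V(|\lambda|^yx_n)v'\|_{H^\mu}\simeq|\lambda|^{\mu(y)-y/p}\|\phi'\|_p,
\end{gathered} \tag{15}$$

with constants independent of $\phi$ and $\phi'$.

To see this, compute the norms using $\Lambda^\mu$ and $J$. Centre each symbol at the frequency of the packet and divide by its size there. Its derivatives of positive order then tend to zero, with polynomial bounds. So it acts asymptotically by its value at the centre. For the last estimate, note also that $|\lambda|^{-\mu(y)}\Lambda^\mu(\lambda,\xi',|\lambda|^y\zeta)$ and its reciprocal are bounded and holomorphic near the exponents of $V$.

**Condition (E).** Suppose $A^y(x_0,\hat\lambda,\hat\xi)U=0$ with $U\ne0$. Take $u_j=|\lambda|^{-\mu_j(y)}U_jv$ and $\varphi=0$. The boundary rows vanish.

By (15), terms of positive slack tend to zero in $Y$, as do terms in which a derivative falls on $\psi\phi$. The remaining terms cancel if their coefficients are frozen at $x_0$. If $\phi$ is supported within distance $\delta$ of $x_0$, then

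$$\limsup\|\mathcal Au\|_Y\le C\delta\|\phi\|_p,\qquad\liminf\|u\|_X\ge c\|\phi\|_p.$$

For small $\delta$ this contradicts maximal regularity.

**Condition (LS).** Let $(U,\Phi)\neq0$ solve a principal problem at $(x_0,\hat\lambda,\hat\xi')$. By (E), $U$ is an exponential polynomial. Take

$$u_j=|\lambda|^{y/p-\mu_j(y)}U_j(|\lambda|^yx_n)v',\qquad\varphi_l=|\lambda|^{y/p-\kappa_l(z)}\Phi_lv',$$

with inactive $\varphi_l$ equal to zero. A cutoff in $x_n$ changes these functions by $O(|\lambda|^{-\infty})$.

Write each interior coefficient as $c(x',0)+x_n\tilde c(x)$. The second term gains a factor $|\lambda|^{-y}$, by (15) and Lemma 4(c). Inactive rows tend to zero by (2), and all other nonprincipal terms tend to zero by (15). The principal terms cancel when frozen at $x_0$. Shrinking the support of $\phi'$ gives the same contradiction as before.

**Condition (L).** For each $\gamma$, choose $\psi$ of norm one in $L^q_\gamma$ and a functional $\psi^*$ of norm one with $\psi^*(\psi)=1$.

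Let $v$ be smooth and put $u=\iota(\psi\otimes v)$. By (9) and (14),

$$\|u\|_X\lesssim\|\mathcal Au\|_Y\lesssim\|\mathcal A^0v\|_{Y^0}+o(1).$$

By (11), $\psi^*(u^\flat)$ satisfies the same bound in $X^0$ and converges to $v$ in $\mathcal H^{-K}$. Hence $\|v\|_{X^0}\lesssim\|\mathcal A^0v\|_{Y^0}$. By density, $\mathcal A^0$ is injective with closed range.

Next let $h$ be smooth and put $u=\mathcal A^{-1}\iota(\psi\otimes h)$. Then $\psi^*(u^\flat)$ is bounded in $X^0$. By (13), any weak limit $v$ as $\gamma\to\infty$ satisfies $\mathcal A^0v=h$. So the range is also dense. This completes the proof of Theorem 1. ∎

**Proof of Corollary 2.** (a) For small $z=y>0$, conditions (E) and (LS) say that $\mathcal A^0$ is Douglis–Nirenberg elliptic with injective boundary symbol. For such problems, solutions in $X^0$ with smooth data are smooth [Gr, Jo]. Thus (L) implies bijectivity on smooth functions. Conversely, bijectivity on smooth functions implies injectivity on $X^0$ and dense range, which is all that Section 6 used.

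(b) First let the coefficients be independent of $t$. By Lemma 3, the spaces $e^{-\gamma t}X$ and $e^{-\gamma t}Y$ do not depend on $\gamma$, up to equivalence of norms. Also, multiplication by $e^{i\omega t}$ has norm polynomially bounded in $\omega$.

Let $h$ be smooth and compactly supported in $t>0$. The function

$$e^{\zeta t}\mathcal A(\partial_t+\zeta)^{-1}e^{-\zeta t}h$$

is holomorphic for $\operatorname{Re}\zeta>\gamma_0$. By uniqueness it is independent of $\operatorname{Im}\zeta$. Hence it equals one distribution $u$, whose norm in $X$ stays bounded as $\gamma\to\infty$. This forces $u=0$ for $t<0$. Translation and mollification show that such $h$ are dense among the data vanishing for $t<0$. So $\mathcal A^{-1}$ is causal.

For time-dependent coefficients, note that maximal regularity is stable under small changes of the coefficients. We may therefore extend the frozen family $\mathcal A_t$ smoothly to $t\in\mathbb R$, equal to one fixed operator for large $|t|$, with uniformly bounded inverses.

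Form $(\mathcal A_t^{-1})^\ell$ and $(\mathcal A_t^{-1})^r$ as in Section 5, now in the variable $t$, leaving the constant part unchanged. A commutator with $e^{i\omega t}$ removes a time derivative and gains $\gamma^{-1}$. These operators are therefore causal right and left inverses up to errors $O(\gamma^{-1})$. A Neumann series gives a causal inverse, which restricts to $(0,T)$. ∎

## 8. Applications

All coefficients below are smooth, $\mathbf n$ is the outer normal, and $p,q\in(1,\infty)$ are arbitrary. Each result also holds with time-dependent coefficients, by Corollary 2. Assumptions (S1)–(S3) follow by inserting the stated orders.

### 8.1 Gurtin's system with general anisotropy

Consider

$$\begin{aligned}
\partial_tu_1-\operatorname{div}(a\,\partial_tu_1+\mathsf B\nabla u_2)&=f_1,&\qquad\mathbf n\cdot(a\,\partial_tu_1+\mathsf B\nabla u_2)|_\Gamma&=g_1,\\
\beta\partial_tu_1-\Delta u_1+c\cdot\nabla u_2-u_2&=f_2,&\partial_{\mathbf n}u_1|_\Gamma&=g_2.
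\end{aligned}$$

The coefficients are real and $\mathsf B$ is symmetric. We assume only that the dissipation form

$$\mathcal Q(v,\zeta)=\beta|v|^2+\operatorname{Re}\big(\bar v\,(a+c)\cdot\zeta\big)+\mathsf B\zeta\cdot\bar\zeta$$

is positive definite on $\overline\Omega$. Wilke's theorem on domains [W] also requires $a$ and $c$ to be divergence free and tangential to $\Gamma$. The half-space theorem in [NS] has $a=0$, $\mathsf B=I$, $\beta=1$ and constant $c$.

**Theorem 12.** *This system has maximal regularity with*

$$u_1\in H^{1,q}_\gamma H^{1,p}\cap L^q_\gamma H^{3,p},\qquad u_2\in L^q_\gamma H^{2,p},$$

*for arbitrary $f\in L^q_\gamma(L^p\times H^{1,p})$ and $g\in B_0^{o_0}\times B_{1/2}^{2o_{1/2}}$.*

*Proof.* The interior orders are $\mu=(2o_{1/2}+o_0,\,2o_0)$ and $\nu=(0,o_0)$.

For $y>1/2$ the time derivatives drop out. The system is then triangular, and its diagonal consists of two elliptic Neumann problems.

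For $y\le1/2$ put $v=\lambda u_1$. The principal equations are

$$\operatorname{div}(av+\mathsf B\nabla u_2)=0,\qquad\beta v-\varepsilon\Delta u_1+c\cdot\nabla u_2=0,$$

with $\varepsilon=1$ if $y=1/2$ and $\varepsilon=0$ otherwise. Test them with $\bar u_2$ and $\bar v$. If the boundary terms vanish, we obtain

$$\int\mathcal Q(v,\nabla u_2)+\varepsilon\operatorname{Re}\lambda\,|\nabla u_1|^2=0.$$

The same computation for plane waves proves (E). For (LS), the Neumann row is active whenever $\varepsilon=1$. The flux row is active when $z=y$. When $z<y$, the first equation makes the normal flux constant, and hence zero by decay. So the boundary terms always vanish, and (LS) follows.

The limit problem is

$$v-\operatorname{div}(av+\mathsf B\nabla u_2)=f_1,\qquad\beta v+c\cdot\nabla u_2-u_2=f_2,$$

with prescribed normal flux. Eliminating $v$ gives a conormal problem with principal symbol $\mathsf B\xi\cdot\xi-(a\cdot\xi)(c\cdot\xi)/\beta$. This is positive, since $\beta\,\mathsf B\xi\cdot\xi>((a+c)\cdot\xi)^2/4$. So the problem has index zero. An element of its kernel satisfies $\int\mathcal Q(v,\nabla u_2)=0$. Hence $v=0$ and $\nabla u_2=0$, and the second equation gives $u_2=0$. ∎

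### 8.2 Dynamic boundary conditions

Take $a=0$, $\mathsf B=I$ and $\beta=1$. Impose the linearized Goldstein–Miranville conditions considered in [NS]:

$$\begin{aligned}
\partial_t\varphi-\Delta_\Gamma u_2+\partial_{\mathbf n}u_2&=g_1,\\
\partial_t\varphi-\Delta_\Gamma\varphi+\varphi+\partial_{\mathbf n}u_1-(1+c\cdot\mathbf n)u_2&=g_2,\\
u_1-\varphi&=g_3.
\end{aligned}$$

In [NS] this problem is solved on a half-space for constant $|c|<2$, under a compatibility condition on the data that is nonlocal when $c\neq0$. We work with one less spatial derivative on $u_1$ and $f_2$. Then no compatibility condition and no bound on $|c|$ is needed.

**Theorem 13.** *Take $\mu=(2o_{1/2},2o_0)$, $\nu=(0,0)$, $\varphi\in B_0^{2o_{1/2}+o_0}$ and $g\in B^0_0\times B_0^{o_0}\times B_{1/2}^{2o_{1/2}}$. Maximal regularity holds if and only if*

$$w-c\cdot\nabla w-\Delta w=0\ \text{ in }\Omega,\qquad(1+c\cdot\mathbf n)w+\partial_{\mathbf n}w-\Delta_\Gamma w=0\ \text{ on }\Gamma \tag{16}$$

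*has no nonzero smooth solution. This is the case whenever $1+\operatorname{div}c>0$, and in particular for every constant $c$.*

*Proof.* Let $\ell_y$ be $\lambda$, $\lambda+|\xi|^2$ or $|\xi|^2$ according as $y<1/2$, $y=1/2$ or $y>1/2$. The second row of $A^y$ is $(\ell_y,0)$ and $A^y_{12}=|\xi|^2$. So (E) holds.

In a principal problem, $\ell_yU_1=0$. If $y<1/2$, then $U_1=0$. If $z=y\ge1/2$ or $z<y=1/2$, the third boundary row gives $U_1(0)=0$, so again $U_1=0$. In the remaining case $U_1''=0$, and $U_1=0$ by decay.

If $z<y$, then $U_2''=0$, so $U_2=0$, and $\varphi$ is inactive. If $z=y$, then $U_2''=|\xi'|^2U_2$, and the first two boundary rows give $|\xi'|^2U_2(0)=0$ and $\ell_y(\lambda,\xi')\Phi=0$. Thus (LS) holds for every $c$.

In the limit problem, eliminate $\partial_tu_1$ and $\partial_t\varphi$. What remains is the operator in (16), acting from $H^{2,p}$ to $L^p\times B_{pp}^{-1/p}$. It is a compact perturbation of the isomorphism $w\mapsto(-\Delta w,(1-\Delta_\Gamma)w|_\Gamma)$, and its kernel is smooth. This proves the equivalence.

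By the Fredholm alternative, (16) has only the zero solution if the same is true of the adjoint problem

$$(1+\operatorname{div}c)w+c\cdot\nabla w-\Delta w=0,\qquad w+\partial_{\mathbf n}w-\Delta_\Gamma w=0.$$

If $1+\operatorname{div}c>0$, the first equation excludes a positive maximum in $\Omega$, and the second excludes one on $\Gamma$. The same applies to $-w$, so $w=0$. ∎

### 8.3 Arbitrarily many scalings

**Theorem 14.** *Let $m_1,\dots,m_N\ge1$ be integers. Let $A_{ij}(x,D)$ have order at most $m_i+m_j$, and let $A^\sharp_{ij}$ be its part of exactly that order. Suppose that*

$$\operatorname{Re}\sum_{i,j}A^\sharp_{ij}(x,\xi)\eta_j\bar\eta_i\ge c\sum_j|\xi|^{2m_j}|\eta_j|^2$$

*for some $c>0$. Put $a_j=1/(2m_j)$. Then the problem*

$$\partial_tu_i+\sum_jA_{ij}u_j=f_i,\qquad\partial_{\mathbf n}^ku_j|_\Gamma=g_{jk}\quad(0\le k<m_j)$$

*has maximal regularity with $\mu_j=-\nu_j=m_jo_{a_j}$ and $g_{jk}\in B_{a_j}^{(m_j-k)o_{a_j}}$.*

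*Proof.* At scale $y$, components with $a_j>y$ satisfy $\lambda U_j=0$. The others solve the corresponding block of $A^\sharp$, with $\lambda$ added in the rows where $a_i=y$. So coercivity gives (E).

If $z=y$, all Dirichlet data of this block vanish. Extension by zero and Plancherel's theorem give $U=0$.

If $z<y$, put $V_i=\sum_jA^\sharp_{ij}(x,e_n)D_n^{m_j}U_j$, where $e_n$ is the unit conormal. For $a_i<y$ we have $D_n^{m_i}V_i=0$, so $V_i=0$ by decay. For $a_i=y$ the Dirichlet data of $U_i$ vanish. Integration by parts therefore produces no boundary terms, and coercivity gives $U=0$.

The limit problem is the identity on $L^p(\Omega)^N$. ∎

## References

- [ADN] S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, *Comm. Pure Appl. Math.* 17 (1964).
- [AV] M. S. Agranovich, M. I. Vishik, Elliptic problems with a parameter and parabolic problems of general type, *Russian Math. Surveys* 19 (1964).
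- [DF1] R. Denk, M. Faierman, Estimates for solutions of a parameter-elliptic multi-order system of differential equations, *Integral Equations Operator Theory* 66 (2010).
- [DF2] R. Denk, M. Faierman, Necessity of parameter-ellipticity for multi-order systems of differential equations, *Oper. Theory Adv. Appl.* 221 (2012).
- [DHP] R. Denk, M. Hieber, J. Prüss, Optimal $L^p$–$L^q$-estimates for parabolic boundary value problems with inhomogeneous data, *Math. Z.* 257 (2007).
- [DK] R. Denk, M. Kaip, *General Parabolic Mixed Order Systems in $L_p$ and Applications*, Birkhäuser, 2013.
- [DMV] R. Denk, R. Mennicken, L. Volevich, Boundary value problems for a class of elliptic operator pencils, arXiv:math/9907102.
- [DPZ] R. Denk, J. Prüss, R. Zacher, Maximal $L_p$-regularity of parabolic problems with boundary dynamics of relaxation type, *J. Funct. Anal.* 255 (2008).
- [DR] R. Denk, F. Roodenburg, Higher-order regularity for a structurally damped plate equation on rough domains, arXiv:2602.24103.
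- [DS] R. Denk, J. Seiler, On the maximal $L_p$-regularity of parabolic mixed order systems, *J. Evol. Equ.* 11 (2011).
- [DV1] R. Denk, L. Volevich, Parameter-elliptic boundary value problems connected with the Newton polygon, *Differential Integral Equations* 15 (2002).
- [DV2] R. Denk, L. Volevich, Elliptic boundary value problems with large parameter for mixed order systems, *Amer. Math. Soc. Transl.* (2) 206 (2002).
- [Fr] L. S. Frank, Coercive singular perturbations I: A priori estimates, *Ann. Mat. Pura Appl.* 119 (1979).
- [Gr] G. Grubb, Pseudo-differential boundary problems in $L_p$ spaces, *Comm. Partial Differential Equations* 15 (1990).
- [GV] S. Gindikin, L. Volevich, *The Method of Newton's Polyhedron in the Theory of Partial Differential Equations*, Kluwer, 1992.
- [Jo] J. Johnsen, Elliptic boundary problems and the Boutet de Monvel calculus in Besov and Triebel–Lizorkin spaces, *Math. Scand.* 79 (1996).
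- [Ku] D. S. Kurtz, Littlewood–Paley and multiplier theorems on weighted $L^p$ spaces, *Trans. Amer. Math. Soc.* 259 (1980).
- [NS] G. Neuttiens, J. Sauer, From whole-space theory to boundary value problems for mixed-order PDEs, arXiv:2608.12250.
- [RdF] J. L. Rubio de Francia, Factorization theory and $A_p$ weights, *Amer. J. Math.* 106 (1984).
- [Se] J. Seiler, Calculus for parametric boundary problems with global projection conditions, arXiv:2410.12615.
- [So] V. A. Solonnikov, On boundary value problems for linear parabolic systems of differential equations of general form, *Proc. Steklov Inst. Math.* 83 (1965).
- [VL] M. I. Vishik, L. A. Lyusternik, Regular degeneration and boundary layer for linear differential equations with small parameter, *Uspekhi Mat. Nauk* 12 (1957).
- [W] M. Wilke, $L_p$-theory for a Cahn–Hilliard–Gurtin system, arXiv:1203.4391.
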